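\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\bP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\ga}{\gamma}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[1]{(\!(#1)\!)}

\begin{document}

\title[Euler characteristics in twisted quantum $K$-theory]
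{Euler characteristics in the quantum $K$-theory of vector bundles on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any vector bundle, or difference of vector bundles, on a flag variety $G/P$. We show that the quantum parameters can be set to one in the equivariant quantum $K$-theory ring twisted by $E$, and that the normalized twisted Euler characteristic then becomes a ring homomorphism. The structure constants of a product of rescaled Schubert classes therefore add up to one, although infinitely many of them may be non-zero. This extends theorems of Buch--Chung and Buch--Chung--Li--Mihalcea from flag varieties to total spaces of vector bundles and to equivariant Euler twists, with no condition on positivity or degree.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex flag variety $X=G/P$ and a maximal torus $T\subset P$, and set $\Gamma=K_T(\mathrm{pt})$. The small quantum $K$-theory ring $\QK_T(X)$, introduced by Givental and Lee \cite{Giv,Lee}, deforms $K_T(X)$ using Euler characteristics of sheaves on spaces of rational curves. The classes $\cO^u$ and $\cO_v$ of two opposite Schubert varieties satisfy
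\begin{equation}\label{eq:known}
 \chi_X(\cO^u\star\cO_v)=q^{\dist(u,v)},
\end{equation}
where $\chi_X$ is the sheaf Euler characteristic and $\dist(u,v)$ is the least degree of a rational curve that meets both varieties. This identity is due to Buch and Chung \cite{BC} for cominuscule $X$, and to Buch, Chung, Li, and Mihalcea \cite{BCLM} in general. Products of Schubert classes are polynomials in $q$ \cite{BCMP13,Kato1,ACT}, so one may put $q=1$. By \eqref{eq:known}, the map $\chi_X$ then becomes a ring homomorphism, and the structure constants of each product add up to one. Kato \cite{Kato2} obtained a similar homomorphism from every projection between flag varieties.

The paper \cite{BCLM} ends by asking whether this homomorphism exists for spaces other than flag varieties. We show that it exists for the total space of every vector bundle on $X$, and more generally for the twisted theories of Tonita and Givental \cite{Ton,GivXI} described next.

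For vector bundles $A$ and $A'$, set
\[
 S_y(A-A')=\sum_{i,j\ge0}(-1)^j\,y^{i+j}\,[\Sym^iA\otimes{\textstyle\bigwedge^j}A'].
\]
Let $E\in K_T(X)$ be an arbitrary class. Multiplying the structure sheaves of the spaces of stable maps $f:C\to X$ by $S_y(R\Gamma(C,f^*E)^\vee)$ produces a ring $\QK_T(X,E)$ over $\Gamma\ps{q,y}$. Define
\[
 \theta=S_y(E^\vee),\qquad \chi_E(\ga)=\frac{\chi_X(\theta\,\ga)}{\chi_X(\theta)} .
\]
The denominator is a unit of $\Gamma\ps y$. The main cases are the following.
\begin{itemize}
\item If $E$ is a vector bundle with total space $Y$, then $\QK_T(X,E)$ is the $T\times\C^*$-equivariant quantum $K$-theory of $Y$, defined by stable maps and expanded in the character $y$ of the fiberwise linear functions. Here $\chi_E(\ga)=\chi(Y,\ga)/\chi(Y,\cO_Y)$. Cotangent bundles and canonical bundles are included.
\item If $E=-F$ for a vector bundle $F$, we obtain the equivariant Euler twist. For globally generated $F$, its invariants specialize at $y=1$ to those of the zero locus of a general section.
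\item If $E=-T_X$, then $\chi_E(\ga)=\chi_{-y}(X,\ga)/\chi_{-y}(X)$ is a normalized Hirzebruch genus.
\end{itemize}

Rescale the Schubert basis by setting $\cO_E^w=\cO^w/\chi_E(\cO^w)$, and define $N^{w,d}_{u,v}\in\Gamma\ps y$ by
\begin{equation}\label{eq:N}
 \cO_E^u\star\cO_E^v=\sum_{w,\,d\ge0}N^{w,d}_{u,v}\,q^d\,\cO_E^w .
\end{equation}
This sum can be infinite. Our first theorem says that it converges $y$-adically at $q=1$ and obeys the sum rule of Buch and Chung. We write $|d|$ for the sum of the coordinates of $d$.

\begin{thm}\label{thm:sum}
There is a constant $c_X$, independent of $E$, such that $y^k$ divides $N^{w,d}_{u,v}$ whenever $|d|>c_Xk$. For all $u$ and $v$,
\[
 \sum_{w,\,d\ge0}N^{w,d}_{u,v}=1\quad\text{in }\Gamma\ps y .
\]
\end{thm}

Let $\QK_T^\conv(X,E)=K_T(X)\otimes_\Gamma\Gamma[q]\ps y$ consist of the series in which each power of $y$ has a coefficient that is polynomial in $q$.

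\begin{thm}\label{thm:hom}
The module $\QK_T^\conv(X,E)$ is a subring of $\QK_T(X,E)$, and $\ga\mapsto\chi_E(\ga)|_{q=1}$ is a ring homomorphism $\QK_T^\conv(X,E)\to\Gamma\ps y$.
\end{thm}

The distance formula \eqref{eq:known} persists up to a unit.

\begin{thm}\label{thm:dist}
We have $\chi_E(\cO^u\star\cO_v)=q^{\dist(u,v)}\,U_{u,v}$, where $U_{u,v}\in1+y\,\Gamma[q]\ps y$ takes the value $\chi_E(\cO^u)\,\chi_E(\cO_v)$ at $q=1$.
\end{thm}

We deduce multiplicativity from a relative statement. Let $p:X\to X'=G/P'$ be the projection defined by a parabolic subgroup $P'\supsetneq P$. Let $I$ be the set of simple roots $\beta$ whose Schubert curves $X_{s_\beta}\subset X$ are contracted by $p$.

\begin{thm}\label{thm:rel}
The kernel of the map $\ga\mapsto p_*(\theta\ga)$ is an ideal in the ring $\QK_T^\conv(X,E)/(q_\beta-1:\beta\in I)$.
\end{thm}

For $E=0$, Theorems \ref{thm:sum}--\ref{thm:dist} reduce to the results of \cite{BC,BCLM} and finiteness. Theorem \ref{thm:rel} then follows from \cite{Kato2}, which also identifies the quotient ring. Since $K_T(X)\to K(X)$ is surjective, all four theorems also hold non-equivariantly for every $E\in K(X)$. Example \ref{ex:cubic} shows that the linear rate in Theorem \ref{thm:sum} is optimal up to the constant, and that one cannot in general put $y=1$. We do not determine the projective varieties for which the Euler characteristic is multiplicative.

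The main ingredient is a vanishing theorem on spaces of stable maps, Theorem \ref{thm:van}, which also gives a short proof of finiteness for $\QK_T(X)$. We prove it in the derived category, so that it passes from tensor powers to symmetric and exterior powers. Its first step applies Kawamata--Viehweg vanishing to cotangent lines twisted by evaluation classes. Buch, Chaput, Mihalcea, and Perrin \cite{BCMP26} use that theorem with a closely related divisor to prove positivity in $\QK_T(X)$. The reduction of twisted invariants to descendants follows the idea of quantum Riemann--Roch \cite{CG,Ton}. From the untwisted theory we need only the two-point results of \cite{BCMP13,BCLM}.

\section{Twisted quantum $K$-theory}

We fix notation and collect the known results used below. Let $G$ be connected and semisimple, let $T\subset B\subset P\subsetneq G$ with $B$ a Borel subgroup, and let $B^-$ be the opposite Borel subgroup. The varieties $X_w=\overline{Bw.P}$ and $X^w=\overline{B^-w.P}$ are indexed by the $T$-fixed points $w.P$. Their structure sheaves give two $\Gamma$-bases $\{\cO_w\}$ and $\{\cO^w\}$ of $K_T(X)$. An effective degree is written $d=\sum d_\beta[X_{s_\beta}]$, and $q^d=\prod q_\beta^{d_\beta}$. A \emph{complex} means an object of the bounded derived category of coherent sheaves. Tensor products, duals, and pullbacks of complexes are derived.

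For $n\ge2$ and $(n,d)\ne(2,0)$, let $M_{n,d}$ be the stack of $n$-pointed genus zero stable maps to $X$ of degree $d$. It is a smooth, proper, irreducible Deligne--Mumford stack with projective coarse space, and its boundary has normal crossings \cite{FP,KP}. Let $\pi$ be its universal curve, with sections $z_i$ and universal map $f$ to $X$. Let $L_i=z_i^*\omega_\pi$ be the cotangent lines and $\ev=(\ev_1,\dots,\ev_n):M_{n,d}\to X^n$ the evaluation map. Each $\ev_i$ is flat because $G$ acts transitively on $X$.

Set $\Theta=S_y((R\pi_*f^*E)^\vee)$. The twisted Gromov--Witten invariants are
\[
 \langle\ga_1,\dots,\ga_n\rangle_d=\chi\big(M_{n,d},\,\Theta\cdot\ev_1^*\ga_1\cdots\ev_n^*\ga_n\big)\in\Gamma\ps y,
\]
together with $\langle\ga_1,\ga_2\rangle_0=\chi_X(\theta\ga_1\ga_2)$. They are symmetric and are unchanged by an extra insertion of $1$. The pairing $\pair{\ga_1,\ga_2}=\sum_dq^d\langle\ga_1,\ga_2\rangle_d$ on $\QK_T(X,E)=K_T(X)\otimes_\Gamma\Gamma\ps{q,y}$ is perfect, and the product is determined by
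\begin{equation}\label{eq:def}
 \pair{\ga_1,\ga_2\star\ga_3}=\sum_{d\ge0}q^d\,\langle\ga_1,\ga_2,\ga_3\rangle_d .
\end{equation}
It is commutative and associative, with unit $1$ \cite{Giv,Lee,HK}. Setting $y=0$ gives $\QK_T(X)$.

For a vector bundle $F$ on $X$, define a complex on $M_{n,d}$ by
\[
 \cW(F)=\big(R\pi_*(f^*F(-z_1))\big)^\vee .
\]
It is represented by a two-term complex of vector bundles, equivariantly if $F$ is equivariant. It commutes with pullback along the forgetful map $M_{n+1,d}\to M_{n,d}$. Write $E=[E^+]-[E^-]$ with equivariant vector bundles $E^\pm$. Then $\Theta=\ev_1^*\theta\cdot\Theta'$, where
\begin{equation}\label{eq:theta}
 \Theta'=\sum_{i,j\ge0}(-1)^jy^{i+j}\,\big[\Sym^i\cW(E^+)\otimes{\textstyle\bigwedge^j}\cW(E^-)\big].
\end{equation}
The complex in brackets is an equivariant direct summand of $\cW(E^+)^{\otimes i}\otimes\cW(E^-)^{\otimes j}$.

By \cite[Thm.~5 and Prop.~6]{BCLM}, a stable map of degree $d$ joins $X^u$ to $X_v$ if and only if $d\ge\dist(u,v)$, and
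\begin{equation}\label{eq:two}
 \pair{\cO^u,\cO_v}\big|_{y=0}=\frac{q^{\dist(u,v)}}{\prod_\beta(1-q_\beta)} .
\end{equation}
The $\beta$-coordinate of $\dist(u,v)$ depends only on the images of $u.P$ and $v.P$ in $G/P_\beta$, where $P_\beta$ is the maximal parabolic subgroup corresponding to $\beta$.

We keep the projection $p:X\to X'$ fixed. A statement holds for \emph{$I$-large} $d$ if there is an integer $s$ such that it holds whenever $d_\beta\ge s$ for all $\beta\in I$.

\begin{lemma}\label{lem:two}
Let $\cB$ be a complex on $X$. The complexes $R\ev_{1*}\ev_2^*\cB$ defined by the stacks $M_{2,d}$ form finitely many isomorphism classes. For $I$-large $d$ they are pullbacks from $X'$.
\end{lemma}

\begin{proof}
The variety $Z_d=\ev(M_{2,d})\subset X^2$ has rational singularities, and the general fibers of $\ev$ over $Z_d$ are unirational \cite[Prop.~3.2 and Lemma~3.8]{BCMP13}. A surjection $g$ of projective varieties with rational singularities and unirational general fibers satisfies $Rg_*\cO=\cO$ by \cite[Thm.~7.1]{Kol}. Applying this to the coarse space gives $R\ev_*\cO=\cO_{Z_d}$. Our complex is therefore $R\mathrm{pr}_{1*}(\cO_{Z_d}\otimes\mathrm{pr}_2^*\cB)$. The first claim follows because $Z_d$ is $G$-stable and $X^2$ has finitely many $G$-orbits.

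The set $\Omega=\{x:(x,1.P)\in Z_d\}$ is closed and $B$-stable. It contains $u.P$ exactly when it meets $X^u$, that is, when $d\ge\dist(u,1)$. For $I$-large $d$ this condition depends only on $p(u.P)$, so $\Omega=p^{-1}(p(\Omega))$. Hence $Z_d$ is the inverse image of a subvariety of $X'\times X$ under the smooth map $p\times1$, and flat base change gives the second claim.
\end{proof}

\section{Vanishing in large degree}

A complex is \emph{assembled from} a finite list of complexes if it is an iterated extension of shifts of the members of the list. This property is preserved by tensor products and derived direct images.

Let $J\subset\{2,\dots,n\}$ have one or two elements. Set $\cI_J=L_1^{-1}L_i^{-1}$ if $J=\{i\}$, and $\cI_J=L_1^{-1}$ if $J=\{i,j\}$. The boundary divisors of $M_{n,d}$ that separate $1$ from $J$ are
\[
 D_{A,e}=M'\times_XM'',\qquad 1\in A\subset\{1,\dots,n\}\smallsetminus J .
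\]
Here $M'$ parametrizes stable maps of degree $e$ marked by $A$ and the node, and $M''$ parametrizes stable maps of degree $d-e$ marked by the node and the remaining points. On $M''$ we always treat the node as the first marked point. The next lemma is a form of the boundary calculation in \cite{Giv}, combined with relations from \cite{LP}.

\begin{lemma}\label{lem:split}
The structure sheaf of $M_{n,d}$ has a $G$-equivariant filtration whose quotients are $\cI_J$ and the sheaves $\cO_{M'}\boxtimes\cI_J$ on the divisors $D_{A,e}$, each occurring once.
\end{lemma}

\begin{proof}
Let $i\in J$. Taking the polar part at $z_1$ identifies $\pi_*\cO(z_1-z_i)$ with $L_1^{-1}$. Thus a non-zero tangent vector at $z_1$ determines a function $\varphi$ on the curve, with one simple pole at $z_1$ and with $\varphi(z_i)=0$. It is injective on the component containing $z_1$ and constant on all other components.

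The derivative $d\varphi(z_i)$ when $J=\{i\}$, or the value $\varphi(z_j)$ when $J=\{i,j\}$, is an invariant section of $\cI_J^{-1}$. It vanishes exactly when a node separates $1$ from $J$. To find the order of vanishing, smooth such a node as $x_1x_2=t$, with $x_1(z_1)=\infty$, $x_2(z_i)=\infty$, and $x_2(z_j)=1$. Then $\varphi=t/x_2$ up to a unit, so the order is one. Therefore $\cI_J\cong\cO(-\sum D_{A,e})$.

Order the pairs $\alpha=(A,e)$ componentwise. The nodes separating $1$ from $J$ lie on a path, and by stability their types strictly increase along it. So each $D_\alpha$ is a smooth embedded divisor, and divisors of incomparable types are disjoint. Refine the order to a total order $\prec$, and filter $\cO/\cI_J$ by the ideals $\cO(-\sum_{\alpha'\succ\alpha}D_{\alpha'})$. The quotients are $\cO_{D_\alpha}(-\sum_{\alpha'>\alpha}D_{\alpha'})$. The last sum restricts to the pullback of the divisor in $M''$ that separates the node from $J$, whose ideal is $\cI_J$.
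\end{proof}

For $a\in\Z^n$, write $L^a=L_1^{a_1}\cdots L_n^{a_n}$. Fix vector bundles $F_1,F_2,\dots$ on $X$ and set $\cW_k=\cW(F_1)\otimes\dots\otimes\cW(F_k)$, with $\cW_0=\cO$. We identify $\pi$ with the forgetful map $M_{n+1,d}\to M_{n,d}$.

\begin{lemma}\label{lem:remove}
Let $k\ge1$ and $a_1\le0$. Then $L^a\otimes\cW_k$ is assembled from
\[
 R\pi_*\big(L^{(a,1)}\otimes\cW_{k-1}\otimes\ev_{n+1}^*F_k^\vee\big)
\]
and complexes $L^b\otimes\cW_{k-1}\otimes\ev_i^*F_k^\vee$, for a finite list of pairs $(i,b)$ that depends only on $a$. In each pair, $b_j=a_j$ for $j\neq i$, the entry $b_i$ lies weakly between $0$ and $a_i$, and $b_1<0$ if $i=1$.
\end{lemma}

\begin{proof}
Let $D_i\subset M_{n+1,d}$ be the image of $z_i$. Relative duality gives
\[
 \cW(F_k)=R\pi_*\big(\ev_{n+1}^*F_k^\vee\otimes\omega_\pi(D_1)\big)[1].
\]
Since $\pi^*L_i=L_i(-D_i)$ and $\omega_\pi=L_{n+1}(-\sum D_i)$, we have
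\[
 \pi^*L^a\otimes\omega_\pi(D_1)=L^{(a,1)}\big(-{\textstyle\sum}\,m_iD_i\big),
\]
where $m_1=a_1$ and $m_i=a_i+1$ for $i\ge2$. The divisors $D_i$ are disjoint. On $D_i\cong M_{n,d}$, the bundle $L^{(a,1)}$ restricts to $\prod_{j\ne i}L_j^{a_j}$, and $\cO(-D_i)$ restricts to $L_i$.

Remove the twist one divisor at a time. This assembles the displayed line bundle from $L^{(a,1)}$ and sheaves $z_{i*}L^b$, with $0\le b_i<m_i$ if $m_i\ge0$, and $m_i\le b_i<0$ if $m_i<0$. Now tensor with $\cW_{k-1}\otimes\ev_{n+1}^*F_k^\vee$ and apply $R\pi_*$.
\end{proof}

Let $\cH=\omega_X^{-1}$, a very ample $G$-equivariant line bundle, and set $\cH_i=\ev_i^*\cH$. Sharper nefness statements than the following are known, as is bigness for three marked points; see \cite{CHS} and \cite[\S3]{BCMP26}.

\begin{lemma}\label{lem:big}
Let $d\ne0$. Each $L_i\cH_i^2$ is nef on $M_{n,d}$, and $\cN_0=L_1\cH_1^2\otimes\cH_1\cdots\cH_n$ is big.
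\end{lemma}

\begin{proof}
Consider a family of stable maps over a smooth connected projective curve. Suppose that the component through $z_i$ in the general fiber is contracted. After a finite base change, $L_i$ is then pulled back from a moduli space of stable pointed curves, where it is nef. Otherwise, let $j\ge1$ be the generic ramification index of $f$ at $z_i$. The leading term of $f$ along $z_i$ is a non-zero map $\ev_i^*\Omega_X\to L_i^j$. Since $\Omega_X\otimes\cH^2$ is globally generated, we get $j\deg L_i+2\deg\cH_i\ge0$. In both cases $\deg(L_i\cH_i^2)\ge0$.

Choose a non-zero section $\sigma$ of $\cH$, let $X^\circ$ be the affine open set where $\sigma\ne0$, and set $M^\circ=\ev^{-1}((X^\circ)^n)$. A non-zero tangent vector at $z_1$ determines a local coordinate $x=1/\varphi$ at $z_1$, where $\varphi$ is the function from Lemma \ref{lem:split} with $i=2$. For $g\in\cO(X^\circ)$, the coefficient of $x^j$ in $g\circ f$ is a section of $L_1^j$ over $M^\circ$. These sections and the functions $g\circ\ev_i$ generate a graded algebra of functions on the $\C^*$-bundle of non-zero tangent vectors over $M^\circ$.

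When the domain is smooth, $x$ identifies it with $\bP^1$. The values of our functions then determine $f$. Since $f$ is not constant, they also determine the marked points up to finitely many choices. The algebra therefore has transcendence degree $\dim M_{n,d}+1$, so finitely many of its elements of some common degree $j$ define a generically finite rational map on $M_{n,d}$. They extend to $M_{n,d}$ after multiplication by a power of $\prod\ev_i^*\sigma$. Thus $L_1^j(\cH_1\cdots\cH_n)^b$ is big for some $j,b\ge0$. A high power of $\cN_0$ is the product of this bundle and a nef bundle, so $\cN_0$ is big.
\end{proof}

Set $\|a\|=\sum_i\max(-a_i,3a_i)$.

\begin{thm}\label{thm:van}
There is a constant $c>0$, depending only on $X$, such that
\[
 R\ev_*(L^a\otimes\cW_k)=0\quad\text{on }X^n
\]
whenever $a_1<0$ and $|d|>c\,(n+\|a\|+4k)$.
\end{thm}

\begin{proof}
Choose a one-parameter subgroup of $T$ that pairs positively with all negative roots. Weights will refer to this subgroup. All weights of the tangent space at $o=1.P$ are positive. Let $h>0$ be the weight of $\cH$ at $o$, let $r=\dim X$, and set $c=h(r+1)$. Write $M=M_{n,d}$.

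\smallskip\noindent
\emph{Step 1: $k=0$ and all $a_i\le0$.} Let $\cN=L^{-a}\otimes\prod\cH_i^{b_i}$, where
\[
 2|a_i|+1\le b_i\le2|a_i|+r+1 .
\]
It suffices to show that $H^*(M,\cN^{-1})=0$ for all such $b$. Indeed, choose a finite map $X\to\bP^r$ that pulls $\cO(1)$ back to $\cH$. The direct image of $R\ev_*L^a$ on $(\bP^r)^n$ is then orthogonal to Beilinson's generators, so it is zero. Direct image along a finite map is exact and faithful, so $R\ev_*L^a=0$.

The bundle $\cN$ is the product of $\cN_0$ and a nef bundle, so it is nef and big by Lemma \ref{lem:big}. The Kawamata--Viehweg theorem \cite[Thm.~4.3.1]{Laz} gives $H^i(M,\cN^{-1})=0$ for $i<\dim M$. To apply it to the stack, take a generically finite surjection $g$ onto $M$ from a smooth projective variety, obtained by resolving a finite cover \cite[Prop.~2.6]{Vis}, and use that the trace splits $\cO_M\to Rg_*\cO$. By Serre duality it remains to show that $H^0(M,\omega_M\otimes\cN)=0$.

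Let $f_0\in M$ be a stable map of the following form. A smooth component $C_0$ carries all marked points and is contracted to $o$. For each $\beta$, we attach $d_\beta$ copies of the Schubert curve $X_{s_\beta}$ to $C_0$ by their points $o$. The one-parameter subgroup acts on the domain, trivially on $C_0$, and $f_0$ is equivariant. The deformation sequence of a stable map shows that the weights of $T_{f_0}M$ are those of the following spaces:
\begin{itemize}
\item the space $T_oX$;
\item the deformations of the pointed curve $C_0$, which have weight zero;
\item for each attached curve $\ell$, the space $T_o\ell$, from smoothing the node;
\item for each attached curve $\ell$, the space $H^0(\ell,N_{\ell/X}(-o))$.
\end{itemize}
At the other fixed point $s_\beta.P$ of $\ell=X_{s_\beta}$, the torus acts on both $N_{\ell/X}$ and $T^*\ell$ by negative roots. Taking leading terms at this point shows that all weights of $H^0(\ell,N_{\ell/X})$ are positive. Hence all weights of $T_{f_0}M$ are non-negative, and the nodes make their sum at least $|d|$.

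Each $L_i$ has weight zero at $f_0$. Since $M$ is smooth and irreducible, a non-zero weight vector in $H^0(M,\omega_M\otimes\cN)$ has a non-zero leading term in $(\omega_M\otimes\cN)_{f_0}\otimes\Sym^jT^*_{f_0}M$ for some $j$. Its weight is therefore at most
\[
 h\sum b_i-|d|\ \le\ c\,(n+\|a\|)-|d|\ <\ 0 .
\]
But $H^0(M,\omega_M\otimes\cN)$ is a representation of the semisimple group $G$, so its weights add up to zero. This representation must be zero.

\smallskip\noindent
\emph{Step 2: $k=0$.} We use induction on the sum of the positive entries of $a$, for all $n$ and $d$ at once. Choose $i$ with $a_i>0$ and apply Lemma \ref{lem:split} with $J=\{i\}$. The term $L^a\otimes\cI_J$ has an exponent vector of norm $\|a\|-2$, and its direct image vanishes by induction.

Every other term has the form $L^{a'}\boxtimes L^{a''}$ on $M'\times_XM''$. Both $a'$ and $a''$ have a negative first entry and a smaller sum of positive entries than $a$. If $M'$ and $M''$ have $n'$ and $n''$ marked points, then
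\[
 n'+n''=n+2,\qquad\|a'\|+\|a''\|=\|a\|-2 .
\]
So the degree inequality holds on at least one factor, and one of $R\ev_*L^{a'}$ and $R\ev_*L^{a''}$ vanishes. Evaluation at the node is flat, so the direct image of $L^{a'}\boxtimes L^{a''}$ on $X^n$ is the convolution of these two complexes. It therefore vanishes as well.

\smallskip\noindent
\emph{Step 3: $k>0$.} Apply Lemma \ref{lem:remove} and induction on $k$. Passing from $(n,a,k)$ to $(n+1,(a,1),k-1)$ preserves $n+\|a\|+4k$, and passing to $(n,b,k-1)$ decreases it. The first exponent stays negative in both cases. The factors $\ev_i^*F_k^\vee$ do not affect vanishing, by the projection formula.
\end{proof}

We next consider $a_1=0$. Call a family $(\cK_d)$ of complexes on $X$ \emph{tame} if each $\cK_d$ is assembled from a bounded number of complexes taken from a fixed finite set, and if for $I$-large $d$ these can be chosen to be pullbacks from $X'$. A family with finitely many non-zero members is tame. Tameness is preserved by translating the index $d$, and by assembling a fixed finite list of families. Complexes that would be defined by non-existent moduli spaces are taken to be zero.

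\begin{prop}\label{prop:tame}
Fix $n$, $k$, complexes $\cB_2,\dots,\cB_n$ on $X$, and a vector $a$ with $a_1=0$ and all $a_i\ge0$. Then the following family, defined by the stacks $M_{n,d}$, is tame:
\[
 \cK_d=R\ev_{1*}\big(L^a\otimes\cW_k\otimes\ev_2^*\cB_2\otimes\dots\otimes\ev_n^*\cB_n\big).
\]
\end{prop}

\begin{proof}
Since $a_1=0$, no pair with $i=1$ occurs in Lemma \ref{lem:remove}. For $k>0$, that lemma assembles $(\cK_d)$ from finitely many families of the same form with $k-1$ in place of $k$. We may therefore assume $k=0$.

We use induction on the pair $(\sum a_i,n)$, ordered lexicographically. The case $(0,2)$ is Lemma \ref{lem:two}. Otherwise apply Lemma \ref{lem:split}, with $J=\{i\}$ if some $a_i$ is positive, and with $J=\{2,3\}$ if $a=0$. By Theorem \ref{thm:van}, the term $\cI_J$ contributes for only finitely many $d$.

Now consider the term supported on $D_{A,d-e}=M'\times_XM''$, where $M''$ has degree $e$. Push its factor on $M''$ forward to $X$ by evaluating at the node, and call the result $\cB_{A,e}$. This complex does not depend on $d$. The cotangent line at the node has exponent $-1$, so Theorem \ref{thm:van} shows that $\cB_{A,e}=0$ for all but finitely many $e$. By flat base change, the contribution to $\cK_d$ is
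\[
 R\ev_{1*}\Big(\ev_{\mathrm{node}}^*\cB_{A,e}\otimes\bigotimes_{j\in A\smallsetminus\{1\}}L_j^{a_j}\otimes\ev_j^*\cB_j\Big),
\]
computed on $M'$. If $J=\{i\}$, the sum of the exponents has decreased. If $J=\{2,3\}$, all exponents are zero and $M'$ has fewer than $n$ marked points. By induction, each of these finitely many families is tame.
\end{proof}

\section{Proof of Theorems 1, 2, 3, and 4}

For $\ga_i\in K_T(X)\ps y$, set
\[
 \Psi_d(\ga_2,\dots,\ga_n)=\ev_{1*}\big(\Theta'\cdot\ev_2^*\ga_2\cdots\ev_n^*\ga_n\big),
\]
so that $\langle\ga_1,\dots,\ga_n\rangle_d=\chi_X(\theta\,\ga_1\,\Psi_d(\ga_2,\dots,\ga_n))$. The case $n=2$ defines an operator $\Psi=1+\sum_{d\ne0}q^d\Psi_d$ with $\pair{\ga_1,\ga_2}=\chi_X(\theta\,\ga_1\,\Psi\ga_2)$.

If a curve is the union of $C'\ni z_1$ and $C''$, meeting at a node $z$, there is an exact sequence
\[
 0\to f^*F|_{C''}(-z)\to f^*F(-z_1)\to f^*F|_{C'}(-z_1)\to0 .
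\]
Hence $\Theta'$ restricts to $\Theta'\boxtimes\Theta'$ on each $D_{A,e}$. By Lemma \ref{lem:split} with $n=3$ and $J=\{2,3\}$, applying $\Psi$ to the right side of the next formula gives $\sum q^d\Psi_d(\ga_2,\ga_3)$. Comparison with \eqref{eq:def} proves that
\begin{equation}\label{eq:prod}
 \ga_2\star\ga_3=\sum_{d\ge0}q^d\,\ev_{1*}\big(\Theta'\cdot L_1^{-1}\cdot\ev_2^*\ga_2\cdot\ev_3^*\ga_3\big).
\end{equation}
For $E=0$ this is the formula of \cite[Remark~5.3]{BM}. The same lemma with $n=2$ and $J=\{2\}$ gives
\begin{equation}\label{eq:inv}
 \Psi=1+\Psi\,\Xi,\qquad\text{where}\quad
 \Xi(\ga)=\sum_{d\ne0}q^d\,\ev_{1*}\big(\Theta'\cdot L_1^{-1}L_2^{-1}\cdot\ev_2^*\ga\big).
\end{equation}

Theorem \ref{thm:van} applies to the direct summands in \eqref{eq:theta}. It shows that the coefficients of $q^dy^k$ in \eqref{eq:prod} and in $\Xi$ vanish for $|d|>4c(k+1)$, when the arguments lie in $K_T(X)$. This proves the first assertion of Theorem \ref{thm:sum}, with $c_X=4c$. It also shows that $\QK_T^\conv(X,E)$ is a subring.

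Below, $\lim$ denotes the $y$-adic limit as $d_\beta\to\infty$ for all $\beta\in I$, with the other coordinates of $d$ fixed. Set
\[
 \mathfrak a=\{\ga\in K_T(X)\ps y:\ p_*(\theta\ga)=0\}.
\]

\begin{lemma}\label{lem:lim}
Let $\ga_1,\dots,\ga_n\in K_T(X)\ps y$.
\begin{enumerate}
\item[(a)] If some $\ga_i$ lies in $\mathfrak a$, then $\lim\,\langle\ga_1,\dots,\ga_n\rangle_d=0$.
\item[(b)] The limit $\lim\,\langle\ga_1,\ga_2\rangle_d$ exists.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$. By \eqref{eq:theta} and Proposition \ref{prop:tame}, the coefficient of $y^k$ in $\Psi_d(\ga_2,\dots,\ga_n)$ is a fixed integer combination of classes $[\cK'_d]$, where each $\cK'_d$ is an equivariant direct summand of the member $\cK_d$ of a tame family.

Since $Rp_*\cO_X=\cO_{X'}$, the natural map $p^*Rp_*\cK\to\cK$ is an isomorphism when $\cK$ is a pullback from $X'$. This property passes to extensions and direct summands, so it holds for $\cK'_d$ when $d$ is $I$-large. The map is equivariant, so $[\cK'_d]\in p^*K_T(X')$. If $\ga_1\in\mathfrak a$, then $\chi_X(\theta\ga_1\,p^*\delta)=0$ for all $\delta$, by the projection formula. This proves (a) for $i=1$, and symmetry gives the other cases.

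Tameness also bounds the total dimension of $H^*(X,F\otimes\cK'_d)$ independently of $d$, for each vector bundle $F$. So if $g_k(d)\in\Gamma$ is the coefficient of $y^k$ in $\langle\ga_1,\ga_2\rangle_d$, then the multiplicities of characters in $g_k(d)$ are bounded independently of $d$.

Let $R$ be obtained from $\Gamma[q]$ by inverting all $1-q_\beta$. Write $\Psi^0$ and $\Xi^0$ for the values of $\Psi$ and $\Xi$ at $y=0$. The matrix of $\Psi^0$ has entries in $R$ by \eqref{eq:two}, and that of $\Xi$ has entries in $\Gamma[q]\ps y$. By \eqref{eq:inv}, the operator
\[
 \Psi=(1-\Xi)^{-1}=\sum_{j\ge0}\big(\Psi^0(\Xi-\Xi^0)\big)^j\,\Psi^0
\]
has entries in $R\ps y$. Thus $\sum_dg_k(d)q^d\in R$. It follows that, for $I$-large $d$ with its other coordinates fixed, $g_k(d)$ is a polynomial function of $(d_\beta)_{\beta\in I}$. A bounded polynomial function is constant, which proves (b).
\end{proof}

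\begin{proof}[Proof of Theorem \ref{thm:rel}]
Let $q'$ and $d'$ denote the variables and coordinates indexed by the roots outside $I$. Define a bilinear form over $\Gamma\ps{q',y}$ by
\[
 \pair{\ga_1,\ga_2}_\infty=\sum_{d'}(q')^{d'}\lim\,\langle\ga_1,\ga_2\rangle_d .
\]
Since $p_*\theta\equiv1$ modulo $y$, we have
\[
 K_T(X)\ps y=\mathfrak a\oplus p^*K_T(X')\ps y .
\]
In particular, $\mathfrak a$ spans the kernel of $\ga\mapsto p_*(\theta\ga)$ after any extension of scalars. By Lemma \ref{lem:lim}(a), it lies in the radical of the form.

The form is perfect on the second summand. To see this, reduce modulo $q'$ and $y$, and pair the pullbacks of the classes of opposite Schubert varieties $(X')^u$ and $(X')_v$. Curves with $d'=0$ lie in fibers of $p$. By \eqref{eq:two}, the result is $1$ if the two varieties meet and $0$ otherwise. This matrix is unitriangular for the Bruhat order. The radical is therefore exactly the span of $\mathfrak a$.

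Let $\ga_2\in\mathfrak a$ and $\ga_1,\ga_3\in K_T(X)$, and write $\ga_2\star\ga_3=\sum_eq^e\delta_e$. Then \eqref{eq:def} reads
\[
 \langle\ga_1,\ga_2,\ga_3\rangle_d=\sum_{e\le d}\langle\ga_1,\delta_e\rangle_{d-e}.
\]
Modulo any power of $y$, only finitely many $\delta_e$ are non-zero, so we may take the limit term by term. The left side tends to zero. Thus the specialization of $\ga_2\star\ga_3$ at $q_\beta=1$, $\beta\in I$, is orthogonal to every $\ga_1$ under $\pair{\ ,\ }_\infty$. It therefore lies in the kernel of $\ga\mapsto p_*(\theta\ga)$, as required.
\end{proof}

Now let $X'$ be a point, so that $\mathfrak a=\ker\chi_E$. For $\ga,\delta\in K_T(X)\ps y$ we have $\ga-\chi_E(\ga)\in\mathfrak a$. Theorem \ref{thm:rel} gives
\[
 \chi_E(\ga\star\delta)\big|_{q=1}-\chi_E(\ga)\,\chi_E(\delta)
 =\chi_E\big((\ga-\chi_E(\ga))\star\delta\big)\big|_{q=1}=0 ,
\]
which proves Theorem \ref{thm:hom}. The homomorphism sends each $\cO^w_E$ to $1$, so it turns \eqref{eq:N} into the sum rule of Theorem \ref{thm:sum}.

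For Theorem \ref{thm:dist}, note that $\ev_2^{-1}(X^u)$ and $\ev_3^{-1}(X_v)$ are disjoint in $M_{3,d}$ unless $d\ge\dist(u,v)$. By \eqref{eq:prod}, the series $\chi_E(\cO^u\star\cO_v)$ is divisible by $q^{\dist(u,v)}$ in $\Gamma[q]\ps y$. The quotient equals $1$ at $y=0$ by \eqref{eq:known}, and Theorem \ref{thm:hom} gives its value at $q=1$. \qed

\medskip
Lemma \ref{lem:lim} also describes the invariants with any number of marked points in large degree.

\begin{cor}
There is a series $\kappa_E\in1+y\,\Gamma\ps y$ such that, for every $n\ge2$, the invariant $\langle\ga_1,\dots,\ga_n\rangle_d$ converges $y$-adically to $\kappa_E\,\chi_E(\ga_1)\cdots\chi_E(\ga_n)$ as all $d_\beta\to\infty$.
\end{cor}

\begin{proof}
Take $X'$ to be a point and set $\kappa_E=\lim\,\langle1,1\rangle_d$. Its constant term is $1$ by \eqref{eq:two}. By Lemma \ref{lem:lim}(a), we may replace each $\ga_i$ by the scalar $\chi_E(\ga_i)$ in the limit, and $\langle1,\dots,1\rangle_d=\langle1,1\rangle_d$.
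\end{proof}

\begin{example}\label{ex:cubic}
Let $X=\bP^2$, $E=-\cO(3)$, and $\ga=\cO(1)$, and forget the action of $T$. Then $\theta=1-y\,\cO(-3)$, so $\chi_X(\theta)=1-y$ and $\chi_X(\theta\ga)=3$. Theorem \ref{thm:hom} gives
\[
 \chi_X\big(\theta\cdot(\ga\star\ga)\big)\big|_{q=1}=\frac{9}{1-y}.
\]
Since $\cW(\cO(3))$ is a vector bundle of rank $3d$, formula \eqref{eq:prod} shows that the coefficient of $q^d$ in $\ga\star\ga$ is a polynomial in $y$ of degree at most $3d$. Infinitely many of these coefficients must be non-zero, because $9/(1-y)$ is not a polynomial. So finiteness fails, the bound on the order of vanishing in Theorem \ref{thm:sum} cannot be made superlinear in $|d|$, and the specialized product has a pole at $y=1$.

Adding a trivial bundle to $E$ changes neither $\star$ nor $\chi_E$. The same conclusions therefore hold for the total space of the kernel of $H^0(\cO(3))\otimes\cO\to\cO(3)$.
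\end{example}

\end{document}
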